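\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Zc}{Z_{\mathrm c}}
\newcommand{\core}{\mathrm c}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Rh}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\title[The flow criterion for hyperfinite type III \(L_p\)-spaces]
{A short proof of the flow criterion for Banach isomorphism
of hyperfinite type III \(L_p\)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
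Gao, Huang and Zhu proved that, for \(1\le p\ne2<\infty\), two hyperfinite
type III von Neumann algebras with separable preduals have isomorphic
\(L_p\)-spaces exactly when their flows of weights admit equivariant Markov
maps in both directions. We give a short proof of this theorem and of their
embedding criterion, without ultrapower algebras or the structure theory of
isometries.
\end{abstract}
\maketitle

\section{Introduction}

Fix \(1\le p<\infty\) with \(p\ne2\). A basic problem about noncommutative
\(L_p\)-spaces is to decide how much of a hyperfinite von Neumann algebra
\(M\) can be read off from the Banach space \(L_p(M)\). After work of
Sukochev~\cite{Sukochev} on type~I, the semifinite case was solved by
Haagerup, Rosenthal and Sukochev~\cite{HRS}: up to isomorphism, thirteen
separable infinite-dimensional spaces occur. The same memoir shows that the
hyperfinite factors of type \(\mathrm{III}_\lambda\), \(0<\lambda\le1\), all
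give one space. Haagerup and Musat~\cite{HM} used the flow of weights to
distinguish continuum many type \(\mathrm{III}_0\) preduals as operator
spaces. Huang and Sukochev~\cite{HuangSukochev} proved that a type~III algebra
and a semifinite algebra never have isomorphic \(L_p\)-spaces.

The hyperfinite type~III case was settled by Gao, Huang and
Zhu~\cite[Theorem~1.1]{GHZ}, and our purpose is to give a simpler proof of
their theorem. The isomorphism criterion also appears in Theorem~B of the
later preprint~\cite{GH}. We have not been able to consult the proof given
there, so all comparisons below refer to~\cite{GHZ}.

All von Neumann algebras in this paper have separable predual, and
subalgebras are unital \(*\)-subalgebras. For an algebra \(R\), let \(\U(R)\)
be its unitary group and \(\core(R)\) its continuous core, with dual action
\(\theta\) and trace \(\tau\) satisfying \(\tau\circ\theta_t=e^{-t}\tau\). The
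Haagerup space \(L_p(R)\) consists of the \(\tau\)-measurable operators \(x\)
with \(\theta_t(x)=e^{-t/p}x\) for all \(t\). Its norm is determined by
\begin{equation}\label{eq:distribution}
 \tau\bigl(1_{(s,\infty)}(|x|)\bigr)=s^{-p}\|x\|_p^p\qquad(s>0).
\end{equation}
An element \(h\in L_1(R)\) is the density of the normal functional
\(\tr(h\,\cdot\,)\), and \(s(h)\) denotes the support of a positive \(h\).

The flow of weights \(\F(R)\) is the center \(\Zc(R)\) of \(\core(R)\) together
with the action \(\theta\). An \emph{equivariant Markov map} is a normal unital
positive linear map \(K:\Zc(N)\to\Zc(M)\) that commutes with \(\theta\). As
in~\cite{GHZ}, the notation \(\F(N)\to\F(M)\) means that such a map exists.

\begin{theorem}[Gao--Huang--Zhu]\label{thm:main}
Suppose that \(M\) and \(N\) are nonzero hyperfinite type III von Neumann
algebras with separable preduals, not necessarily factors.
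\begin{enumerate}
\item If \(L_p(M)\) embeds isomorphically into \(L_p(N)\) for some
\(1\le p<2\), then \(\F(N)\to\F(M)\). Conversely, \(\F(N)\to\F(M)\) implies
that \(L_p(N)\) contains a \(1\)-complemented isometric copy of \(L_p(M)\) for
all \(1\le p<\infty\).
\item Let \(1\le p<\infty\), \(p\ne2\). Then \(L_p(M)\) and \(L_p(N)\) are
isomorphic as Banach spaces exactly when both \(\F(N)\to\F(M)\) and
\(\F(M)\to\F(N)\).
\end{enumerate}
\end{theorem}

In~\cite{GHZ}, the map of flows is found by first converting the embedding
into an isometry. This takes four successive ultrapowers, the splitting theory
of Raynaud and Xu~\cite{RX}, and Tomatsu's theorem~\cite{Tomatsu} on
ultrapowers of crossed products. Sherman's theorem on
isometries~\cite{Sherman} and a lemma of Kirchberg~\cite{ORS} then lead to
inclusions of algebras. Section~2 uses none of these results. We attach to
each \(y\in L_p(N)\) the functional \(z\mapsto\tau(z\min(|y|^2,1))\) on
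\(\Zc(N)\), which obeys a parallelogram inequality. Averaging these
functionals gives a subadditive map between the positive cones of
\(\Zc(M)_*\) and \(\Zc(N)_*\), and the Hahn--Banach theorem gives a linear map
below it. The averaging over finite-dimensional unitary groups and the sign
estimate \eqref{eq:signs} are taken from~\cite[Section~2.2]{GHZ}. The formula
\eqref{eq:variational} is of the kind familiar from real
interpolation~\cite{PS}, and the Hahn--Banach step adapts the proof of
Strassen's disintegration theorem~\cite{Strassen}.

For the converse, \cite{GHZ} constructs a modularly invariant filtration of
\(M\) from the direct integral argument of~\cite{JRX}, using measurable
selection and a perturbation of the state. In Section~3 we pass instead to the
crossed product in Haagerup's reduction theorem~\cite{HJX}, where no selection
or perturbation is needed. The final construction is that
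of~\cite[Proposition~3.2]{GHZ}, whose method goes back
to~\cite[Section~3]{HM}. We rearrange it as an existence and uniqueness
argument, which removes the recursions between successive levels.

As in~\cite{GHZ,HM}, the link between an algebra and its flow is the
functional
\[
 \widehat h(z)=\tau\bigl(z\,1_{(1,\infty)}(h)\bigr)
 \qquad(h\in L_1(R)_+,\ z\in\Zc(R))
\]
of Haagerup and St{\o}rmer. It is immediate from the definition that
\begin{equation}\label{eq:hat}
 \widehat h(1)=\|h\|_1,\qquad
 \widehat{e^th}=e^t\,\widehat h\circ\theta_t,\qquad
 \widehat{vhv^*}=\widehat h,\qquad
 \widehat{h+k}=\widehat h+\widehat k,
\end{equation}
whenever \(t\in\mathbb R\), \(v\in R\) is a partial isometry with
\(v^*v\ge s(h)\), and \(h,k\) have orthogonal supports.

\begin{theorem}[{\cite[Main Theorem]{HS}}]\label{thm:HS}
Let \(R\) be of type III.
\begin{enumerate}
\item[(a)] If \(h,k\in L_1(R)_+\) and \(\widehat h=\widehat k\), then
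\(\inf_{u\in\U(R)}\|uhu^*-k\|_1=0\).
\item[(b)] Every \(\mu\in\Zc(R)_*^+\) such that
\(\mu\circ\theta_t\ge e^{-t}\mu\) for all \(t\ge0\) equals \(\widehat h\) for
some \(h\in L_1(R)_+\).
\end{enumerate}
\end{theorem}

We also use three standard facts, valid for \(1\le p<\infty\). The map
\(h\mapsto h^{1/p}\) is continuous from \(L_1(R)_+\) to
\(L_p(R)\)~\cite{Kosaki}. For fixed \(x\in L_p(R)\), the maps \(u\mapsto ux\)
and \(u\mapsto xu\) are continuous from \(\U(R)\), with the strong-\(*\)
topology, to \(L_p(R)\)~\cite{Junge}. If \(B\) is a corner of \(R\), or the
range of a faithful normal conditional expectation on \(R\), then \(L_p(B)\)
is isometric to a \(1\)-complemented subspace of \(L_p(R)\)~\cite{HJX,PX}.

\section{Extracting a map of flows from an isomorphic embedding}

In this section \(M,N\) are as in Theorem~\ref{thm:main}, \(1\le p<2\), and
\(T:L_p(M)\to L_p(N)\) is an isomorphic embedding. After rescaling \(T\), we
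may assume that
\[
 4\|x\|_p^p\le\|Tx\|_p^p\le C\|x\|_p^p\qquad(x\in L_p(M)).
\]

\subsection{A quadratic spectral functional}
Call a map \(x\mapsto\Phi_x\) from \(L_p(M)\) to \(\Zc(N)_*^+\)
\emph{admissible} if, for all \(x,y\in L_p(M)\), \(t\in\mathbb R\) and
\(\delta>0\),
\begin{gather}
 4\|x\|_p^p\le\Phi_x(1)\le C\|x\|_p^p,\label{eq:mass}\\
 \Phi_{e^{t/p}x}=e^t\,\Phi_x\circ\theta_t,\label{eq:scaling}\\
 \tfrac12(\Phi_x+\Phi_y)\le\Phi_{x+y}+\Phi_{x-y}\le2(\Phi_x+\Phi_y),
 \label{eq:parallelogram}\\
 \Phi_{x+y}\le(1+\delta)\Phi_x+(1+\delta^{-1})\Phi_y.\label{eq:triangle}
\end{gather}
An admissible map is norm continuous, because \eqref{eq:mass} and
\eqref{eq:triangle} give
\[
 \Phi_x(z)-\Phi_y(z)\le\delta C\|y\|_p^p+(1+\delta^{-1})C\|x-y\|_p^p
 \qquad(0\le z\le1),
\]
and \(x,y\) may be interchanged.

\begin{lemma}\label{lem:quadratic}
For \(y\in L_p(N)\) and \(z\in\Zc(N)\), put
\[
 \nu_y(z)=(1-p/2)\,\tau\bigl(z\min(|y|^2,1)\bigr).
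\]
Then \(x\mapsto\nu_{Tx}\) is admissible.
\end{lemma}

\begin{proof}
Since \(p<2\), formula \eqref{eq:distribution} gives
\[
 \nu_y(1)=(1-p/2)\int_0^1 2s\cdot s^{-p}\|y\|_p^p\,ds=\|y\|_p^p.
\]
So \(\nu_y\) is a positive normal functional and \eqref{eq:mass} holds.
Property \eqref{eq:scaling} follows from \(e^{t/p}y=\theta_{-t}(y)\) and
\(\tau\circ\theta_{-t}=e^t\tau\).

Fix \(z\in\Zc(N)_+\). Consider the trace \(\tau_z=(1-p/2)\tau(z\,\cdot\,)\) on
\(\core(N)\), and write \(\|a\|_z^2=\tau_z(a^*a)\). Let \(e\in\core(N)\) be a
projection. The operator \(m=\min(|y|^2,1)\) satisfies \(m\le1\) and
\(m\le|y|^2\), so
\begin{equation}\label{eq:variational}
 \nu_y(z)=\tau_z(eme)+\tau_z(e^\perp me^\perp)\le\tau_z(e)+\|ye^\perp\|_z^2.
\end{equation}
Equality holds for \(e=e_y:=1_{(1,\infty)}(|y|)\).

Given \(y,w\in L_p(N)\), take \(e=e_y\vee e_w\). Then
\[
 \tau_z(e)\le\tau_z(e_y)+\tau_z(e_w),\qquad
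 \|ye^\perp\|_z\le\|ye_y^\perp\|_z,\qquad
 \|we^\perp\|_z\le\|we_w^\perp\|_z.
\]
Apply \eqref{eq:variational} to \(y\pm w\) with this \(e\). Since
\(\|\cdot\|_z\) is a Hilbertian seminorm, we get
\begin{align*}
 \nu_{y+w}(z)+\nu_{y-w}(z)
 &\le2\tau_z(e)+2\|ye^\perp\|_z^2+2\|we^\perp\|_z^2
 \le2\nu_y(z)+2\nu_w(z),\\
 \nu_{y+w}(z)
 &\le\tau_z(e)+(1+\delta)\|ye^\perp\|_z^2+(1+\delta^{-1})\|we^\perp\|_z^2\\
 &\le(1+\delta)\nu_y(z)+(1+\delta^{-1})\nu_w(z).
\end{align*}
The first of these inequalities, applied to the pair \(y+w\), \(y-w\), also
gives
\[
 \nu_y+\nu_w\le\nu_{2y}+\nu_{2w}\le2(\nu_{y+w}+\nu_{y-w}).
\]
As \(T\) is linear, \eqref{eq:parallelogram} and \eqref{eq:triangle} follow.
\end{proof}

\subsection{Averaging over the unitary group}

\begin{lemma}\label{lem:average}
There is an admissible map \(\Phi\) such that \(\Phi_{uxv}=\Phi_x\) for all
\(x\in L_p(M)\) and \(u,v\in\U(M)\).
\end{lemma}

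\begin{proof}
Take finite-dimensional subalgebras \(M_1\subset M_2\subset\cdots\) that
generate \(M\), and a free ultrafilter \(\omega\) on \(\mathbb N\). For an
admissible map \(\Psi\), define
\[
 \Psi'_x(z)=\lim_{n\to\omega}\int_{\U(M_n)}\Psi_{ux}(z)\,du
 \qquad(x\in L_p(M),\ z\in\Zc(N)),
\]
where \(du\) is the Haar probability measure. These positive functionals
inherit \eqref{eq:mass}--\eqref{eq:triangle}. To see that \(\Psi'\) is
admissible, it remains to show that they are normal.

Suppose that \(\Psi'_x\) is not normal. Then there are \(\delta>0\) and
projections \(q_j\downarrow0\) in \(\Zc(N)\) with \(\Psi'_x(q_j)>\delta\) for
all \(j\). For each \(j\), some unitary \(u\) satisfies
\(\Psi_{ux}(q_j)>\delta\). Since \(\Psi_{ux}\) is normal,
\(\Psi_{ux}(q_j-q_{j'})>\delta\) for some \(j'>j\). Repeating this step, we
find mutually orthogonal projections \(z_l\in\Zc(N)\) and unitaries
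\(u_l\in M\) with \(\Psi_{u_lx}(z_l)>\delta\) for all \(l\ge1\).

Put \(x_\varepsilon=\sum_{l=1}^m\varepsilon_lu_lx\), where the
\(\varepsilon_l\) are independent uniform signs. The left inequality in
\eqref{eq:parallelogram}, applied to \(\sum_{i\ne l}\varepsilon_iu_ix\) and
\(u_lx\), shows that \(\Psi_{u_lx}\le4\,\E\Psi_{x_\varepsilon}\) for
\(l\le m\). Evaluating at \(z_l\) and summing over \(l\), we obtain
\[
 m\delta\le4\,\E\Psi_{x_\varepsilon}(1)\le4C\,\E\|x_\varepsilon\|_p^p.
\]
On the other hand, the polar decomposition gives \(x=ab\) with
\(a\in L_2(M)\), \(b\in L_r(M)\) and \(1/p=1/2+1/r\). By H\"older's inequality,
\begin{equation}\label{eq:signs}
 \E\|x_\varepsilon\|_p^p
 \le\Bigl(\E\Bigl\|\sum_{l=1}^m\varepsilon_lu_la\Bigr\|_2^2\Bigr)^{p/2}\|b\|_r^p
 =m^{p/2}\|a\|_2^p\|b\|_r^p.
\end{equation}
As \(p<2\), the two estimates are incompatible for large \(m\). Hence
\(\Psi'\) is admissible.

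Invariance of Haar measure gives \(\Psi'_{ux}=\Psi'_x\) for
\(u\in\bigcup_n\U(M_n)\). This union is strong-\(*\) dense in \(\U(M)\) by
Kaplansky's theorem, and \(\Psi'\) is continuous. So the identity holds for
all \(u\in\U(M)\).

The same argument works on the right, with \(xu\) in place of \(ux\) and a
factorization \(x\in L_r(M)L_2(M)\). Averaging on the right preserves left
invariance. Thus \(\Phi\) is obtained by averaging the map of
Lemma~\ref{lem:quadratic} first on the left and then on the right.
\end{proof}

\subsection{A subadditive map dominates a map of flows}

\begin{lemma}\label{lem:subadditive}
There is a map \(P:\Zc(M)_*^+\to\Zc(N)_*^+\) such that \(P(0)=0\) and, for all
\(\mu,\mu'\in\Zc(M)_*^+\) and \(t\in\mathbb R\),
\begin{gather}
 P(\mu)(1)\ge4\mu(1),\qquad
 P(e^t\mu\circ\theta_t)=e^tP(\mu)\circ\theta_t,\label{eq:P-scaling}\\
 \tfrac14P(\mu)\le P(\mu+\mu')\le P(\mu)+P(\mu').\label{eq:P-sum}
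\end{gather}
\end{lemma}

\begin{proof}
Put \(\widetilde\mu=\int_0^\infty e^{-s}\mu\circ\theta_{-s}\,ds\). The map
\(\mu\mapsto\widetilde\mu\) is linear, commutes with \(\theta\), and preserves
the value at \(1\). For \(t\ge0\), we have
\[
 \widetilde\mu\circ\theta_t
 =e^{-t}\int_{-t}^\infty e^{-s}\mu\circ\theta_{-s}\,ds\ge e^{-t}\widetilde\mu.
\]
By Theorem~\ref{thm:HS}(b), there is \(h\in L_1(M)_+\) with
\(\widehat h=\widetilde\mu\). Define \(P(\mu)=\Phi_{h^{1/p}}\), with \(\Phi\)
from Lemma~\ref{lem:average}. The map \(h\mapsto\Phi_{h^{1/p}}\) is continuous
and constant on unitary orbits. By Theorem~\ref{thm:HS}(a), \(P(\mu)\)
therefore does not depend on the choice of \(h\). Now \(P(0)=0\) and
\eqref{eq:P-scaling} follow from \eqref{eq:hat}, \eqref{eq:mass} and
\eqref{eq:scaling}.

Let \(h,h'\) correspond to \(\mu,\mu'\). Conjugating them by isometries with
orthogonal ranges, we may assume that their supports are orthogonal. Then
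\(h+h'\) corresponds to \(\mu+\mu'\). The elements \(x=h^{1/p}\) and
\(y=(h')^{1/p}\) satisfy
\[
 x+y=(h+h')^{1/p},\qquad x-y=(1-2s(h'))(x+y).
\]
Since \(1-2s(h')\) is unitary, \(\Phi_{x-y}=\Phi_{x+y}=P(\mu+\mu')\). So
\eqref{eq:parallelogram} gives \eqref{eq:P-sum}.
\end{proof}

\begin{proposition}\label{prop:necessity}
There is an equivariant Markov map \(K:\Zc(N)\to\Zc(M)\).
\end{proposition}

\begin{proof}
Let \(H\) be the real Banach lattice of hermitian elements of \(\Zc(M)_*\),
and let \(S\) be the real span of the projections of \(\Zc(N)\). View the
algebraic tensor product \(H\otimes S\) as the space of \(H\)-valued step
functions on the spectrum of \(\Zc(N)\), with the pointwise order. Define
\[
 \rho(\xi)=\inf\Bigl\{\sum_iP(\mu_i)(z_i):\
   \xi\le\sum_i\mu_i\otimes z_i,\ \mu_i\in H_+,\ z_i\in S_+\Bigr\}
 \qquad(\xi\in H\otimes S),
\]
where the sums are finite. Then \(\rho\) is finite, nonnegative and
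subadditive, and it vanishes on \(\{\xi\le0\}\). It is positively homogeneous
because the \(z_i\) can be rescaled. We claim that
\begin{equation}\label{eq:dominated}
 \eta(1)\le\rho(\eta\otimes1)\qquad(\eta\in H).
\end{equation}

Suppose that \(\eta\otimes1\le\sum_i\mu_i\otimes z_i\). Write
\(z_i=\sum_ja_{ij}f_j\), where \(a_{ij}\ge0\) and the \(f_j\) are finitely
many nonzero projections with sum \(1\). For each \(j\), the positive part of
\(\eta\) satisfies \(\eta_+\le\sum_ia_{ij}\mu_i\). Hence \eqref{eq:P-sum}
gives, for every integer \(m\ge1\),
\[
 \tfrac14P(m\eta_+)\le P\Bigl(\sum_i\lceil ma_{ij}\rceil\mu_i\Bigr)
 \le\sum_i(ma_{ij}+1)P(\mu_i).
\]
Evaluate at \(f_j\), sum over \(j\), and use \eqref{eq:P-scaling}. The result is
\[
 m\,\eta_+(1)\le m\sum_iP(\mu_i)(z_i)+\sum_iP(\mu_i)(1).
\]
Dividing by \(m\) and letting \(m\to\infty\) proves \eqref{eq:dominated}.

By the Hahn--Banach theorem, \(\eta\otimes1\mapsto\eta(1)\) extends to a
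linear functional \(\ell\le\rho\) on \(H\otimes S\). The bilinear form
\(b(\mu,z)=\ell(\mu\otimes z)\) satisfies
\begin{equation}\label{eq:form}
 b(\mu,1)=\mu(1),\qquad 0\le b(\mu,z)\le P(\mu)(z)
 \qquad(\mu\in H_+,\ z\in S_+).
\end{equation}
Here the lower bound comes from \(\rho(-\mu\otimes z)=0\). Any bilinear form
satisfying \eqref{eq:form} has norm at most \(1\). By \eqref{eq:P-scaling},
each of the forms
\[
 b_t(\mu,z)=b\bigl(\mu\circ\theta_t,\theta_{-t}(z)\bigr)
           =b\bigl(e^t\mu\circ\theta_t,e^{-t}\theta_{-t}(z)\bigr)
 \qquad(t\in\mathbb R)
\]
again satisfies \eqref{eq:form}. Averaging \(b_t\) with an invariant mean on
the discrete abelian group \(\mathbb R\), we may therefore assume that
\(b_t=b\) for all \(t\).

Define \(K(z)\in\Zc(M)\) for \(z\in S\) by \(\mu(K(z))=b(\mu,z)\), and extend
\(K\) to \(\Zc(N)\) by continuity and complex linearity. Then \(K\) is
positive and unital, and the identity \(b_t=b\) says that it is equivariant.
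For every \(\mu\in H_+\), the positive functional \(\mu\circ K\) is dominated
by the normal functional \(P(\mu)\). Hence \(K\) is normal.
\end{proof}

\section{Building an embedding from a map of flows}

\subsection{An enlargement with an invariant filtration}
Let \(\Rh\) be the hyperfinite \(\mathrm{II}_1\) factor. We use the following
facts from \cite{Connes} and \cite[Chapters~XV and~XVI]{Takesaki}.
Hyperfiniteness is equivalent to injectivity. It passes to corners, to ranges
of conditional expectations, and to crossed products by countable abelian
groups. A hyperfinite algebra of type \(\mathrm{II}_1\) with center \(Z\) is
isomorphic to \(Z\vt\Rh\). The next lemma is a routine consequence.

\begin{lemma}\label{lem:finite}
Every finite-dimensional subalgebra \(A\) of a hyperfinite type
\(\mathrm{II}_1\) algebra \(Q\) is the first term of an increasing sequence of
finite-dimensional subalgebras that generates \(Q\).
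\end{lemma}

\begin{proof}
Suppose first that \(A\) is abelian, with minimal projections \(f_i\) of
center-valued trace \(t_i\). Write \(Q=Z\vt\Rh\) with
\(\Rh=\bigotimes_{n\ge1}\mathbb M_2\), and identify the diagonal subalgebra of
\(\Rh\) with \(L_\infty(0,1)\). The conditions
\(\sum_{j<i}t_j\le s<\sum_{j\le i}t_j\), with \(s\in(0,1)\), define a
partition of unity in \(Z\vt L_\infty(0,1)\) with the same center-valued
traces as \((f_i)\). After a unitary conjugation we may thus assume that
\(f_i\in Z\vt L_\infty(0,1)\).

Let \(\mathbb M_{2^n}\subset\Rh\) be the product of the first \(n\) tensor
factors. In the decomposition \(Q=\mathbb M_{2^n}\otimes Q_n\), all the
\(f_i\) and all central projections are diagonal matrices whose entries are
mutually commuting projections of \(Q_n\). Fix a sequence of projections
generating \(Z\). Its first \(n\) terms, together with \(A\) and
\(\mathbb M_{2^n}\), then generate a finite-dimensional algebra \(B_n\). These
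algebras increase and generate \(Q\).

In general, let \((e^i_{\alpha\beta})\) be matrix units of \(A\), and put
\(e=\sum_ie^i_{11}\). Apply the abelian case to the projections \(e^i_{11}\)
in \(eQe\) to obtain \(B_n\subset eQe\). The spaces
\(\sum_{i,j,\alpha,\beta}e^i_{\alpha1}B_ne^j_{1\beta}\) are increasing
finite-dimensional subalgebras that contain \(A\) and generate \(Q\).
\end{proof}

We recall Haagerup's reduction theorem
\cite[Theorem~2.1 and Lemmas~2.3, 2.4]{HJX}. Let \(\varphi\) be a faithful
normal state on an algebra \(M_0\), let \(G\) be the discrete group of dyadic
rationals, and let \(W=M_0\rtimes_{\sigma^\varphi}G\), with implementing
unitaries \(\lambda(r)\), \(r\in G\). Composing \(\varphi\) with the canonical
faithful normal expectation onto \(M_0\) gives a state on \(W\), whose density
we denote by \(D\). Its modular group \(\operatorname{Ad}D^{it}\) extends
\(\sigma^\varphi\) and fixes each \(\lambda(r)\). Let \(W_0\) be its
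centralizer. The theorem provides self-adjoint elements \(a_n\) in the center
of \(W_0\) with
\begin{equation}\label{eq:logarithm}
 \exp(i2^{-n}a_n)=\lambda(2^{-n})\qquad(n\ge1)
\end{equation}
and with the following property. If \(k_n=e^{-a_n}D\), then the algebras
\[
 W_n=\{x\in W:xk_n=k_nx\}\supset W_0
\]
are finite, increase with \(n\), generate \(W\), and are ranges of normal
conditional expectations on \(W\).

\begin{lemma}\label{lem:filtration}
Every hyperfinite algebra \(M\) is the range of a faithful normal conditional
expectation on an algebra \(W\) with the following properties.
\begin{enumerate}
\item \(\F(M)\to\F(W)\).
\item There are \(h\in L_1(W)_+\) with \(s(h)=1\), finite-dimensional
subalgebras \(A_1\subset A_2\subset\cdots\) generating \(W\), and positive
invertible elements \(d_n\in A_n\) such that \(d_n^{-1}h\) is positive and
commutes with \(A_n\).
\end{enumerate}
\end{lemma}

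\begin{proof}
Apply the reduction theorem to \(M_0=M\vt\Rh\), with \(\varphi\) the product
of a faithful normal state on \(M\) and the trace of \(\Rh\). Then \(M\) is the
range of a faithful normal expectation on \(W\).

The subalgebra of \(\core(W)\) generated by \(M\) and the unitaries \(D^{it}\)
is a copy of \(\core(M)\), and the dual actions agree on it. The algebra
\(\core(W)\) is generated by \(\core(M)\), by \(\Rh\), and by the unitaries
\(\lambda(r)D^{-ir}\), \(r\in G\). The last two families commute with \(M\) and
with every \(D^{it}\). Hence \(\Zc(M)\subset\Zc(W)\), which proves (1).

Put \(h=k_1\) and \(d_n=e^{a_n-a_1}\in W_0\), so that \(d_n^{-1}h=k_n\). It
suffices to find increasing finite-dimensional algebras \(A_n\) that generate
\(W\) and satisfy \(d_n\in A_n\subset W_n\). Each \(W_n\) is hyperfinite, and
it is of type \(\mathrm{II}_1\) because it is finite and contains \(\Rh\).

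Let \(c_n=e^{a_{n+1}-a_n}\). By \eqref{eq:logarithm},
\(e^{ia_n/2}=\lambda(1/2)\) for every \(n\). So the spectrum of the bounded
operator \(a_{n+1}-a_n\) lies in \(4\pi\mathbb Z\), and \(c_n\) has finite
spectrum. Also \(k_n=c_nk_{n+1}\), and \(W_n\) commutes with both \(k_n\) and
\(k_{n+1}\). Since \(s(k_{n+1})=1\), it follows that \(W_n\) commutes with
\(c_n\). Consequently, if \(A_n\subset W_n\) is finite-dimensional and contains
\(d_n\), then \(A_n\) and \(c_n\) generate a finite-dimensional subalgebra of
\(W_{n+1}\) containing \(d_{n+1}=d_nc_n\).

Fix contractions \(x_j\in W_j\), \(j\ge1\), that generate \(W\), and a metric
for the strong topology on the unit ball of \(W\). Start with
\(A_1=\mathbb C1\), which contains \(d_1=1\). By Lemma~\ref{lem:finite} and
Kaplansky's theorem, there is a finite-dimensional \(A_{n+1}\subset W_{n+1}\)
that contains \(A_n\) and \(c_n\), and whose unit ball comes within \(1/n\) of
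each of \(x_1,\dots,x_n\). These algebras satisfy (2).
\end{proof}

\subsection{From matching densities to a subalgebra with expectation}

\begin{proposition}\label{prop:sufficiency}
Let \(W\) satisfy condition (2) of Lemma~\ref{lem:filtration}, let \(N\) be of
type III, and let \(K:\Zc(N)\to\Zc(W)\) be an equivariant Markov map. Then
\(W\) is isomorphic to the range of a faithful normal conditional expectation
on a corner of \(N\).
\end{proposition}

\begin{proof}
Say that \(g\in L_1(N)_+\) \emph{matches} \(k\in L_1(W)_+\) if
\(\widehat g=\widehat k\circ K\). For \(t\ge0\), we have
\(\widehat k\le\widehat{e^tk}=e^t\,\widehat k\circ\theta_t\), and
\(\widehat k\circ K\) inherits this inequality. By Theorem~\ref{thm:HS}(b),
every \(k\) is therefore matched by some \(g\). By \eqref{eq:hat}, matching
elements have equal norms. Moreover, matching is preserved by multiplying both
elements by the same positive scalar, by forming orthogonal sums, and by
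conjugating either element by a partial isometry as in \eqref{eq:hat}.

For \(a\in A_n\), put \(\sigma(a)=d_nad_n^{-1}\). Then \(ha=\sigma(a)h\). Since
\(s(h)=1\), the element \(\sigma(a)\) does not depend on \(n\). A \emph{model}
of \(A_n\) is a pair \((\pi,g)\), where \(g\in L_1(N)_+\) and
\(\pi:A_n\to N\) is a unital \(*\)-homomorphism, such that
\begin{enumerate}
\item[(i)] \(\pi(e)\) is equivalent to \(1\) for every nonzero projection
\(e\in A_n\);
\item[(ii)] \(g\pi(a)=\pi(\sigma(a))g\) for every \(a\in A_n\);
\item[(iii)] \(\pi(e)g\) matches \(eh\) for every projection \(e\in A_n\) with
\(\sigma(e)=e\).
\end{enumerate}
Condition (ii) is equivalent to saying that \(\pi(d_n)^{-1}g\) commutes with
\(\pi(A_n)\), and this element is then positive. Unitary conjugates of models
are models, and a model of \(A_{n+1}\) restricts to a model of \(A_n\).

\smallskip
\noindent\emph{Existence and uniqueness of models.}
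Fix \(n\), and write \(A=A_n\), \(d=d_n\) and \(k=d^{-1}h\). Choose matrix
units \((e^i_{\alpha\beta})\) of \(A\) in which \(d\) is diagonal. We claim
that the models of \(A\) are exactly the pairs
\begin{equation}\label{eq:model}
 \pi(e^i_{\alpha\beta})=s_{i\alpha}s_{i\beta}^*,\qquad
 g=\pi(d)\sum_{i,\alpha}s_{i\alpha}g_is_{i\alpha}^*,
\end{equation}
where the \(s_{i\alpha}\in N\) are isometries whose range projections sum to
\(1\), and \(g_i\) matches \(e^i_{11}k\).

For a pair \eqref{eq:model}, condition (i) is clear. The element
\(g_0=\pi(d)^{-1}g\) commutes with \(\pi(A)\), which gives (ii). Each minimal
projection \(f\in A\) is equivalent in \(A\) to some \(e^i_{11}\), so
\(\pi(f)g_0\) matches \(fk\). If in addition \(df=wf\) for a scalar \(w>0\),
then \(\pi(f)g=w\pi(f)g_0\) matches \(fh=wfk\). A projection fixed by
\(\sigma\) commutes with \(d\), so it is an orthogonal sum of such \(f\). This
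gives (iii).

Conversely, let \((\pi,g)\) be a model. By (i), there are isometries \(s_i\)
with \(s_is_i^*=\pi(e^i_{11})\). Put \(s_{i\alpha}=\pi(e^i_{\alpha1})s_i\) and
\(g_i=s_i^*\pi(d)^{-1}gs_i\). Then (ii) gives \eqref{eq:model}, and (iii) for
\(e=e^i_{11}\) shows that \(g_i\) matches \(e^i_{11}k\). The claim is proved.

In particular, models exist, because \(N\) is properly infinite. Since
\(\|g_i\|_1=\|e^i_{11}k\|_1\), evaluation on matrix units shows that every
model satisfies
\begin{equation}\label{eq:state}
 \tr(g\pi(a))=\tr(ha)\qquad(a\in A).
\end{equation}
Let \((\pi',g')\) be a second model, with data \(s'_{i\alpha}\) and \(g'_i\).
For \(u_i\in\U(N)\), the unitary
\(u=\sum_{i,\alpha}s_{i\alpha}u_i(s'_{i\alpha})^*\) satisfies
\begin{equation}\label{eq:uniqueness}
 u\pi'(\cdot)u^*=\pi,\qquad
 ug'u^*-g=\pi(d)\sum_{i,\alpha}s_{i\alpha}(u_ig'_iu_i^*-g_i)s_{i\alpha}^*.
\end{equation}
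As \(\widehat{g'_i}=\widehat{g_i}\), Theorem~\ref{thm:HS}(a) lets us choose the
\(u_i\) so that \(\|ug'u^*-g\|_1\) is as small as we wish.

\smallskip
\noindent\emph{Passage to the limit.}
Given a model \((\pi_n,g^{(n)})\) of \(A_n\), take any model of \(A_{n+1}\) and
apply \eqref{eq:uniqueness} to its restriction to \(A_n\). After a unitary
conjugation we have a model \((\pi_{n+1},g^{(n+1)})\) of \(A_{n+1}\) with
\[
 \pi_{n+1}|_{A_n}=\pi_n,\qquad\|g^{(n+1)}-g^{(n)}\|_1<2^{-n}.
\]
By induction we obtain a \(*\)-homomorphism \(\pi:\bigcup_nA_n\to N\) and a
limit \(g=\lim_ng^{(n)}\in L_1(N)_+\). They satisfy (ii) and \eqref{eq:state}
for all \(a\in\bigcup_nA_n\).

For each \(n\), the element \(\pi(d_n)^{-1}g\) is positive, commutes with
\(\pi(A_n)\), and has support \(q:=s(g)\). So \(q\) commutes with
\(\pi(A_n)\), and \(j(a)=q\pi(a)\) defines a unital \(*\)-homomorphism from
\(\bigcup_nA_n\) to \(qNq\). The functional \(\psi=\tr(g\,\cdot\,)\) is faithful
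on \(qNq\), and its modular group satisfies
\[
 \sigma_t^\psi(j(a))=g^{it}j(a)g^{-it}=j(d_n^{it}ad_n^{-it})\qquad(a\in A_n).
\]
Hence the von Neumann algebra \(B\subset qNq\) generated by the range of \(j\)
is invariant under \(\sigma^\psi\). By Takesaki's theorem
\cite[Theorem~IX.4.2]{Takesaki}, \(B\) is the range of a faithful normal
conditional expectation on \(qNq\). Finally, \(\psi(j(a))=\tr(ha)\) by
\eqref{eq:state}. Both functionals are faithful and normal, so comparison of
their GNS representations extends \(j\) to an isomorphism of \(W\) onto \(B\).
\end{proof}

\section{The isomorphism criterion and the count of classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion of (1) is Proposition~\ref{prop:necessity}. For the
second, assume \(\F(N)\to\F(M)\), and take \(W\supset M\) from
Lemma~\ref{lem:filtration}. Composing Markov maps gives \(\F(N)\to\F(W)\), so
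Proposition~\ref{prop:sufficiency} applies. We obtain inclusions
\(M\subset W\subset qNq\) with faithful normal conditional expectations. Thus
\(L_p(M)\) is isometric to a \(1\)-complemented subspace of \(L_p(N)\) for all
\(1\le p<\infty\).

Part (2) is deduced as in~\cite{GHZ}. Write \(X=L_p(M)\) and \(Y=L_p(N)\), and
let \(\simeq\) denote Banach isomorphism. If \(X\simeq Y\) and \(p<2\), then
(1) gives both maps of flows. If \(X\simeq Y\) and \(p>2\), apply (1) to the
dual spaces \(L_{p'}(M)\simeq L_{p'}(N)\), where \(p'=p/(p-1)<2\).

Conversely, suppose that both maps of flows exist. By (1), each of \(X,Y\) is
isomorphic to a complemented subspace of the other, and we use
Pe{\l}czy\'nski's decomposition method. If \(v_1,v_2\in M\) are isometries with
\(v_1v_1^*+v_2v_2^*=1\), then \(x\mapsto(v_1^*x,v_2^*x)\) is an isomorphism of
\(X\) onto \(X\oplus X\). Writing \(Y\simeq X\oplus V\), we get
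\(Y\simeq X\oplus X\oplus V\simeq X\oplus Y\). By symmetry
\(X\simeq X\oplus Y\), and hence \(X\simeq Y\).
\end{proof}

For completeness we include the count of classes, with the argument
of~\cite{GHZ}.

\begin{corollary}
Let \(1\le p<\infty\), \(p\ne2\). The hyperfinite type III algebras with
separable predual give exactly \(2^{\aleph_0}\) pairwise nonisomorphic spaces
\(L_p(M)\), and so do the type \(\mathrm{III}_0\) factors among them.
\end{corollary}

\begin{proof}
Haagerup and Musat \cite[Section~4]{HM} constructed hyperfinite type
\(\mathrm{III}_0\) factors \(M^{(t)}\), \(0\le t<2\), such that
\(\|\mu\circ\theta_{2^n}-\mu\|\to t\) for every normal state \(\mu\) on
\(\Zc(M^{(t)})\). Let \(K:\Zc(M^{(t)})\to\Zc(M^{(s)})\) be an equivariant Markov
map, and let \(\mu\) be a normal state on \(\Zc(M^{(s)})\). Then
\[
 \|\mu\circ K\circ\theta_{2^n}-\mu\circ K\|\le\|\mu\circ\theta_{2^n}-\mu\|,
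\]
and in the limit \(t\le s\). By Theorem~\ref{thm:main}(2), the spaces
\(L_p(M^{(t)})\) are pairwise nonisomorphic. There cannot be more than
\(2^{\aleph_0}\) classes, since every separable Banach space is isometric to a
closed subspace of \(C[0,1]\).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Connes} A. Connes, \emph{Classification of injective factors},
Ann. of Math. (2) \textbf{104} (1976), 73--115.
\bibitem{GH} C. Gao and J. Huang, \emph{Isomorphic embeddings and subspaces of
noncommutative \(L_p\)-spaces}, arXiv:2611.40414 (version of December 2026).
\bibitem{GHZ} C. Gao, J. Huang and Y. Zhu, \emph{Banach isomorphism between
separable \(L_p\)-spaces, \(1\le p\ne2<\infty\), associated with hyperfinite
type III von Neumann algebras}, arXiv:2611.13507 (2026).
\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for
noncommutative \(L_p\)-spaces and applications}, Trans. Amer. Math. Soc.
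\textbf{362} (2010), 2125--2165.
\bibitem{HM} U. Haagerup and M. Musat, \emph{Classification of hyperfinite
factors up to completely bounded isomorphism of their preduals},
J. Reine Angew. Math. \textbf{630} (2009), 141--176.
\bibitem{HRS} U. Haagerup, H. P. Rosenthal and F. A. Sukochev,
\emph{Banach embedding properties of non-commutative \(L^p\)-spaces},
Mem. Amer. Math. Soc. \textbf{163} (2003), no.~776.
\bibitem{HS} U. Haagerup and E. St{\o}rmer, \emph{Equivalence of normal states
on von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83}
(1990), 180--262.
\bibitem{HuangSukochev} J. Huang and F. Sukochev, \emph{\(L_p\)-spaces,
\(0<p\ne2<\infty\), associated with type III and semifinite von Neumann
algebras are not isomorphic}, arXiv:2610.11055 (2026).
\bibitem{Junge} M. Junge, \emph{Doob's inequality for non-commutative
martingales}, J. Reine Angew. Math. \textbf{549} (2002), 149--190.
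\bibitem{JRX} M. Junge, Z.-J. Ruan and Q. Xu, \emph{Rigid \(\mathcal{OL}_p\)
structures of non-commutative \(L_p\)-spaces associated with hyperfinite von
Neumann algebras}, Math. Scand. \textbf{96} (2005), 63--95.
\bibitem{Kosaki} H. Kosaki, \emph{Applications of uniform convexity of
noncommutative \(L^p\)-spaces}, Trans. Amer. Math. Soc. \textbf{283} (1984),
265--282.
\bibitem{ORS} T. Oikhberg, H. P. Rosenthal and E. St{\o}rmer, \emph{A predual
characterization of semi-finite von Neumann algebras}, Contemp. Math.
\textbf{335} (2003), 243--245.
\bibitem{PS} J. Peetre and G. Sparr, \emph{Interpolation and non-commutative
integration}, Ann. Mat. Pura Appl. (4) \textbf{104} (1975), 187--207.
\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative \(L^p\)-spaces},
Handbook of the Geometry of Banach Spaces, Vol.~2, North-Holland, Amsterdam,
2003, 1459--1517.
\bibitem{RX} Y. Raynaud and Q. Xu, \emph{On subspaces of non-commutative
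\(L_p\)-spaces}, J. Funct. Anal. \textbf{203} (2003), 149--196.
\bibitem{Sherman} D. Sherman, \emph{On the structure of isometries between
noncommutative \(L^p\) spaces}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006),
45--82.
\bibitem{Strassen} V. Strassen, \emph{The existence of probability measures
with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.
\bibitem{Sukochev} F. A. Sukochev, \emph{Linear-topological classification of
separable \(L_p\)-spaces associated with von Neumann algebras of type I},
Israel J. Math. \textbf{115} (2000), 137--156.
\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras II, III},
Springer, Berlin, 2003.
\bibitem{Tomatsu} R. Tomatsu, \emph{Ultraproducts of crossed product von
Neumann algebras}, Illinois J. Math. \textbf{61} (2017), 275--286.
\end{thebibliography}
\end{document}
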